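\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
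\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Quantum slab functions and refined open invariants]{Quantum slab functions and refined open invariants for toric Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau identified the Gross-Siebert slab functions of a toric Calabi-Yau manifold with generating functions of open Gromov-Witten invariants. For every semi-projective toric Calabi-Yau threefold we lift this identity from numbers to cohomology. When the normalization condition is imposed in the quantum torus, the coefficients of the slab function become the Poincar\'e polynomials of the vanishing cycle cohomology of moduli spaces of sheaves attached to the disc classes. In particular each open Gromov-Witten invariant is the dimension of a vector space, up to an explicit sign. The proof uses dimer models and wall-crossing.
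\end{abstract}

\maketitle

\section{Introduction}

In the Gross-Siebert program \cite{GS1,GS2} the mirror of a toric Calabi-Yau manifold $X$ is a hypersurface $uv=f$. The slab function $f$ is fixed by a normalization condition: $\log f$ contains no monomial in the K\"ahler parameters alone. Using the open mirror theorem of Chan-Cho-Lau-Tseng \cite{CCLT}, Lau \cite{Lau} proved that the coefficients of $f$ are the open Gromov-Witten invariants $n_\beta$ of a moment-map fiber.

When $X$ is a threefold, $f$ is a function on a two-dimensional torus, and this torus has a canonical quantization with a parameter $s$. Taking the logarithm in the quantum torus defines a \emph{quantum slab function}. We show that its coefficients are Betti numbers. To a disc class $\beta=\beta_j+\alpha$ we attach a projective moduli space $\cM(\beta)$ of stable one-dimensional sheaves. They live on a Calabi-Yau threefold $X_j\supset X$, in general not toric, in which the basic disc $\beta_j$ closes up to a rigid rational curve. Let $\varphi$ be the Donaldson-Thomas sheaf of vanishing cycles on $\cM(\beta)$, and put
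$$P_\beta(s)=\sum_k\dim H^k(\cM(\beta),\varphi)\,(-s)^k .$$

\begin{thm}\label{thm:main}
Let $X$ be a smooth semi-projective toric Calabi-Yau threefold, and let $\hat f_j$ be its quantum slab function at a ray generator $v_j$. Then
$$\hat f_j=\sum_{i=1}^m\Big(\sum_\alpha q^\alpha P_{\beta_i+\alpha}(s)\Big)z^{\beta_i-\beta_j}=\sum_{i=1}^m\exp g_i(\check q(q;s);s)\cdot z^{\beta_i-\beta_j},$$
where $g_i$ is an explicit series counting closed lattice walks by area and $\check q(q;s)$ is the inverse quantum mirror map (Definition \ref{def:g}). Moreover $H^*(\cM(\beta),\varphi)$ is pure, and $P_\beta(1)=n_\beta$.
\end{thm}

At $s=1$ this is the identity of \cite[Theorem 1.1]{Lau} for threefolds. The refinement also gives new information on the numbers $n_\beta$. For a curve class $\alpha$ put
$$\varepsilon(\alpha)=\sum_{i:\ v_i\equiv v_j \bmod 2}D_i\cdot\alpha\ \in\Z/2 ,$$
which does not depend on $j$.

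\begin{cor}\label{cor:sign}
$H^k(\cM(\beta_j+\alpha),\varphi)$ vanishes unless $k\equiv\varepsilon(\alpha)$, and
$$(-1)^{\varepsilon(\alpha)}\,n_{\beta_j+\alpha}=\dim H^*(\cM(\beta_j+\alpha),\varphi)\ \geq 0 .$$
\end{cor}

Quantum mirror maps were introduced in \cite{ACDKV}. It is expected in physics that their inverses are Wilson loops in the Nekrasov-Shatashvili limit, that is, refined counts in the presence of one non-compact curve; see \cite{HLW}, and \cite{NPS} for quiver gauge theories. Theorem \ref{thm:main} proves a sheaf-theoretic form of this prediction. The closest mathematical results known to us concern local surfaces. Gr\"afnitz-Ruddat-Zaslow-Zhou \cite{GRZZ} expressed the quantum mirror map of a local del Pezzo surface by higher genus logarithmic invariants, and found that it does \emph{not} agree with the higher genus open invariants of an Aganagic-Vafa brane. Guo-Zhang \cite[Theorem 6.2]{GZ} proved a Wilson loop identity for $K_{\bP^2}$ through the closed invariants of $K_{\mathbb F_1}$. Here the polygon, its regular triangulation and the divisor met by the disc are arbitrary.

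\begin{remark}
The theorem is specific to dimension three, where both the quantization and $\varphi$ are available. We claim nothing new in higher dimensions. The open mirror theorem is used only for the equality $P_\beta(1)=n_\beta$.
\end{remark}

\section{Setup and notations for toric Calabi-Yau threefolds}\label{sect:setup}

Let $N=\Z^2\oplus\Z$, and let $\Delta\subset\R^2\times\{1\}$ be a convex lattice polygon with lattice points $v_1,\dots,v_m$. Let $\cP$ be a regular triangulation of $\Delta$ into standard triangles. The cone over $\cP$ defines $X$, which is projective over $X_{\rm aff}=\Spec H^0(X,\cO)$. The last coordinate of $N$ gives a function $w$ on $X$ whose divisor is the sum of the toric divisors $D_j$.

The disc classes of a moment-map fiber form the lattice $\Z^m$ with basis $\beta_1,\dots,\beta_m$, and $\partial\beta_j=v_j$. We identify $H_2(X)$ with $\ker\partial$ by $\alpha=\sum_k(D_k\cdot\alpha)\beta_k$, and write $\NE$ for the lattice points of the Mori cone. Let $\Lambda_X\subset\Z^m$ consist of the classes of Maslov index zero, so that $\partial\Lambda_X=\Z^2$. The monomial of $a\in\Lambda_X$ is $z^a$, and $q^\alpha=z^\alpha$ for $\alpha\in H_2(X)$. In the notation of \cite{Lau}, $z^{\beta_i-\beta_j}=q^{C_i-C_j}z^{v_i-v_j}$. We will use the following form of strict convexity.
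\begin{enumerate}
\item[(C)] For every cell $\tau$ of $\cP$, an ample real class extends from $H_2(X)$ to a linear function on $\Z^m$ which vanishes on $\beta_k$ for $v_k\in\tau$ and is positive on the other $\beta_k$.
\end{enumerate}

The only nonzero relation among the four vectors of $(\Z/2)^2\times\{1\}$ is that their sum vanishes. This is why $\varepsilon$ is independent of $j$. Finally, define $\sigma:\Z^2\to\{\pm1\}$ to be $1$ on $(2\Z)^2$ and $-1$ elsewhere. Then
\begin{equation}\label{eq:sigma}
\sigma(v+v')=(-1)^{\det(v,v')}\sigma(v)\sigma(v').
\end{equation}

\section{Quantum slab functions}

Put $z^a\star z^b=s^{\det(\partial a,\partial b)}z^{a+b}$. The monomials $q^\alpha$ are central. Let $\tr$ be the projection which keeps them and deletes all other monomials. It satisfies $\tr(F\star G)=\tr(G\star F)$.

\begin{defn}[Quantum slab functions]
These are the series
$$\hat f_j=\sum_{i=1}^m u_i\,z^{\beta_i-\beta_j},\qquad j=1,\dots,m,$$
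where the $u_i\in\Q[s^{\pm1}][[\NE]]$ have constant term $1$ and $\tr\log\hat f_j=0$ for all $j$. The logarithm is taken with respect to $\star$. It converges by (C) for $\tau=v_j$.
\end{defn}

\begin{defn}[Quantum mirror map]\label{def:g}
Put
$$g_j(\check q;s)=\sum_{n\ge1}\frac{(-1)^n}{n}\sum_{k_1,\dots,k_n}s^{\sum_{l<l'}\det(v_{k_l}-v_j,\,v_{k_{l'}}-v_j)}\;\check q^{\,\sum_l(\beta_{k_l}-\beta_j)} .$$
The inner sum is over sequences of indices different from $j$ with $\sum_l(v_{k_l}-v_j)=0$. The exponent of $s$ is twice the signed area of this closed walk, and the exponent of $\check q$ lies in $\NE-\{0\}$ by (C). The quantum mirror map is
$$q^\alpha=\check q^\alpha\exp\Big(-\sum_k(D_k\cdot\alpha)\,g_k(\check q;s)\Big).$$
\end{defn}

At $s=1$ the number of walks in a given class is a multinomial coefficient, and we recover the hypergeometric series of \cite{CCLT}. The next proof is the computation of \cite{Lau}, carried out in the quantum torus.

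\begin{prop}\label{prop:formula}
Quantum slab functions exist and are unique, and $u_j=\exp g_j(\check q(q;s);s)$. The coefficient of $q^\alpha$ in $u_j$ is invariant under $s\mapsto s^{-1}$, and it involves only powers $s^k$ with $k\equiv\varepsilon(\alpha)$.
\end{prop}

\begin{proof}
Set $\check q^\alpha=q^\alpha\prod_ku_k^{D_k\cdot\alpha}$. Factoring out $u_j$ and expanding gives $\tr\log\hat f_j=\log u_j-g_j(\check q;s)$. The equations $\log u_j=g_j$ have a unique solution, found order by order, and it is the stated one. Reversing the order of the steps of a walk changes the sign of its area. By \eqref{eq:sigma}, the substitution $s\mapsto-s$ multiplies the term of a closed walk of class $\alpha$ by $\prod_l\sigma(v_{k_l}-v_j)=(-1)^{\varepsilon(\alpha)}$. Both symmetries pass to $u_j$ by uniqueness.
\end{proof}

\section{Refined open invariants}

We close up the disc, in the spirit of \cite{LLW}, and count sheaves as in \cite{Katz}. Fix $j$, and let $x_1,x_2$ be the characters in an oriented basis of $v_j^\perp$. The curve $x_1=x_2=1$ is the complexification of the basic disc. It is a section of $w:X\to\C$ and meets $D_j$ transversally. Let $X_j$ be obtained by gluing to $X$ the affine variety
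$$U_\infty=\{(u,x_1',x_2'):(1+ux_1')(1+ux_2')\neq0\},\qquad w=u^{-1},\quad x_l=1+ux_l' .$$
Then $w$ extends to a map $X_j\to\bP^1$, and $X_j$ is quasi-projective because any extension of an ample bundle on $X$ is $w$-ample. The form
$$\Omega=dw\wedge d\log x_1\wedge d\log x_2=-\frac{du\wedge dx_1'\wedge dx_2'}{x_1x_2}$$
vanishes nowhere. The cocharacter $v_j$ acts on $X_j$ and scales $\Omega$ with weight one. Our curve closes up to a section $C_j$ with normal bundle $\cO(-1)^2$. It is the only section, since on any section $x_l$ is a unit of $\C[u]$ equal to $1$ at $u=0$.

\begin{defn}
$\cM(\beta_j+\alpha)$ is the moduli space of stable one-dimensional sheaves on $X_j$ with proper support, class $[C_j]+\alpha$ and $\chi=1$. Stability means that all proper subsheaves have $\chi\le0$.
\end{defn}

The support of such a sheaf is connected. So it lies in the union of $C_j$ and the fiber of $X\to X_{\rm aff}$ through $C_j\cap D_j$. Hence $\cM(\beta_j+\alpha)$ is projective. It is empty unless $\alpha\in\NE$, and it is a reduced point for $\alpha=0$. If $v_j$ is a corner of $\Delta$, the fiber is a point, so
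\begin{equation}\label{eq:corner}
\cM(\beta_j+\alpha)=\emptyset\quad\text{for all }\alpha\ne0 .
\end{equation}

Moduli of properly supported complexes on $X_j$ are $(-1)$-shifted symplectic \cite{BD}. An orientation, that is a square root of $\det\RHom(F,F)$, determines a self-dual monodromic mixed Hodge module $\varphi$ \cite{BBDJS,BBBJ,De}. There is an explicit orientation.

\begin{lemma}\label{lem:det}
Let $F$ and $G$ be families of properly supported complexes on $X_j$ over connected bases, with members $F_0$ and $G_0$. Then
$$\det\RHom(F,G)\cong\det\RHom(G_0,F)\boxtimes\det\RHom(F_0,G).$$
\end{lemma}

\begin{proof}
$X$ has a Bia{\l}ynicki-Birula paving by affine spaces, and $X_j-X=\C^2$. So the class of the diagonal in $K(X_j\times X_j)$ is a sum of external products, and therefore so is the class of $\RHom(F,G)$. The determinant of such a class is the external product of its restrictions to $G=G_0$ and to $F=F_0$. Now apply Serre duality.
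\end{proof}

We always use the square root $\det\RHom(F_0,F)$, with $F_0$ a point of the connected component in question. By the lemma it does not depend on $F_0$. It is preserved by tensoring with line bundles on $X_j$. This completes the definition of $P_\beta(s)$.

For a global critical locus the next statement is a case of \cite{DMSS}. We have no global chart, so we argue locally.

\begin{prop}\label{prop:pure}
$H^k(\cM(\beta),\varphi)$ is pure of weight $k$.
\end{prop}

\begin{proof}
The $\C^\times$-action on $\cM=\cM(\beta)$ has a linearized ample bundle and, after inverting it if necessary, scales the d-critical structure with weight one. By \cite[\S2.6]{Joyce}, a fixed point $x$ has an invariant neighborhood of the form $\mathrm{Crit}(W)\subset U$, where $U$ is a smooth $\C^\times$-variety and $W$ has weight one. The attracting set $U_x^+$ of $x$ is an affine space with positive weights, so $W$ is linear on it. Since $dW(x)=0$, we get $W=0$ on $U_x^+$. Also $W=0$ on the whole repelling locus of $U$.

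Let $\iota:\{W\ne0\}\to U$ be the inclusion, and let $\mathcal L$ be a rank one local system on $\C^\times$. The complex $R\iota_*W^*\mathcal L$ is weakly equivariant, and its $!$-restriction to the repelling locus is zero. Braden's theorem \cite{Braden} says that the hyperbolic restrictions of such a complex along the attracting and repelling loci agree. Hence $H_c^*(U_x^+,R\iota_*W^*\mathcal L)=0$. On $\{W=0\}$ this complex is a shift of the cone of $T-\lambda$ on the nearby cycles $\psi_W\C$, where $T$ is the monodromy and $\lambda\in\C^\times$ depends on $\mathcal L$. As $\lambda$ is arbitrary, $H_c^*(U_x^+,\psi_W\C)=0$.

The attracting set $\cM_x^+\subset\cM$ is contractible, so the orientation twist is trivial on it. The vanishing cycle triangle now identifies $H^*_c(\cM_x^+,\varphi)$ with the compactly supported cohomology of $U_x^+$, with coefficients in the constant sheaf of $U$ normalized to weight zero. This is pure of weight zero. So the $!$-pushforward of $\varphi$ from each Bia{\l}ynicki-Birula stratum to the fixed locus has weights $\le0$. Hence $H^k(\cM,\varphi)$ has weights $\le k$, and self-duality gives the opposite bound.
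\end{proof}

Thus $P_\beta(s)$ is a weight polynomial, and it can be computed by cutting and pasting.

\section{Dimer models and wall-crossing}

Let $\Gamma$ be a bipartite graph dividing the real two-torus into polygons. Let $\cA$ be the Jacobi algebra of the dual quiver, whose vertices $p\in Q_0$ are the faces and whose arrows are the edges. Let $\Lambda$ be the group of integer functions $a$ on the edges which have the same sum, called $\deg a$, at every node. Perfect matchings have degree one, and the degree zero part is $\Lambda_0=H_1(\Gamma)$. Define $d:\Z^{Q_0}\to\Lambda_0$ by $(d\gamma)_e=\gamma_{{\rm head}(e)}-\gamma_{{\rm tail}(e)}$. Its kernel is spanned by $\delta=(1,\dots,1)$.

\begin{thm}[\cite{IU1,IU2,IU3}; \cite{Dav} for (3)]\label{thm:dimer}
There are a graph $\Gamma$, in which every edge lies in a perfect matching, and an open cone of parameters $\theta\in\Hom(\Z^{Q_0}/\Z\delta,\R)$ with the following properties.
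\begin{enumerate}
\item $X$ is the moduli space of $\cA$-modules of dimension $\delta$ with $\theta>0$ on all proper nonzero submodules. If $L_p$ are the tautological bundles, one of which is $\cO$, then $L_\theta=\sum\theta_pc_1(L_p)$ is ample. The functor $\bigoplus_pR\Gamma(L_p\otimes-)$ is an equivalence $D^b(X)\to D^b(\cA)$ taking $\cO_x$ to the module parametrized by $x$.
\item $N=\Lambda/d\Z^{Q_0}$, the open torus consists of the modules with all arrows nonzero, and $w$ acts as the cycle around any node. The classes of perfect matchings are $v_1,\dots,v_m$. The orders of vanishing of the arrows along $D_j$ form a perfect matching $M_j$ of class $v_j$.
\item For the simple module $S_p$, the complex $\RHom(S_p,V)$ is
$$V_p\to\bigoplus_{{\rm tail}(e)=p}V_{{\rm head}(e)}\to\bigoplus_{{\rm head}(e')=p}V_{{\rm tail}(e')}\to V_p .$$
The outer maps are arrows, and the middle map is a signed sum of the paths completing $e',e$ to a cycle around a node.
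\end{enumerate}
\end{thm}

Fix $\theta$ in this cone which is injective on $\Z^{Q_0}/\Z\delta$, and write $\theta(d\gamma)=\theta(\gamma)$. The map $\beta_k\mapsto M_k$ sends $\alpha\in H_2(X)$ to $d(L_p\cdot\alpha)_p$. It is injective since the $L_p$ generate $K(X)$, and we use it to regard $\Z^m$ as a subgroup of $\Lambda$. Then $\theta(\alpha)=L_\theta\cdot\alpha$.

Extend $L_p$ to $X_j$ with degree zero on $C_j$. Let $\cB$ consist of the properly supported complexes $F$ on $X_j$ for which all $F_p=Rw_*(L_p\otimes F)$ are sheaves on $\bP^1$. It is the heart of a t-structure, glued from $\cA$-modules and sheaves on $U_\infty$. We write $H^k_\cB$ for its cohomology functors and $\cH^k$ for ordinary cohomology sheaves.

Let $\cB_0\subset\cB$ consist of the objects supported in $X$, which are the finite-dimensional $\cA$-modules. Let $\cB_1$ consist of the objects whose $F_p$ have rank one and no torsion at $\infty$. The torsion subsheaves of the $F_p$ form a subobject $F_\tors\in\cB_0$, and we call $F\in\cB_1$ \emph{flat} if $F_\tors=0$. Put $h(F)=(\chi(F_p))_p$ and $\theta(F)=\theta(h(F))$. For $F\in\cB_1$ put $a(F)=M_j+dh(F)$. A sheaf of class $[C_j]+\alpha$ has $a(F)=\beta_j+\alpha$.

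\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item $V\mapsto h(V)$ is a bijection from flat objects to the vectors $h$ for which $M_j+dh$ is a perfect matching. A flat object has $\Hom(V,V)=\C$ and $\Ext^1(V,V)=0$. It has $\theta(V)\ge0$, with equality only if $a(V)=M_j$.
\item For $G\in\cB_0$ and $F\in\cB_1$ the Euler form is $\chi(G,F)=\chi(h(G),a(F))$, where
$$\chi(\gamma,a)=\sum_p\gamma_p\Big((k_p-1)\deg a-\sum_{e\in\partial p}a_e\Big)$$
and $2k_p$ is the number of sides of the face $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider a family of flat objects over $R=\C$ or $\C[\epsilon]/\epsilon^2$. Trivialize the line bundles $V_p$ over $w\neq\infty$. The arrows are elements of $R[w]$ with product $w$ around each node. So they equal $c_ew^{M_e}$, with $M$ a perfect matching and $c_e\in R[w]^\times$. Over $w\ne0$ the family is a line bundle on a section. The coordinates $x_l$ of this section lie in $w^\Z R[w]^\times$, and they are units of $R[u]$ equal to $1$ at $u=0$. Hence $x_l=1$. So $M$ has class $v_j$, and a change of trivializations makes all $c_e=1$. The only remaining datum is the line bundle $w_*V$, which is determined by its degree. This gives the classification and the rigidity.

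We can embed $V$ in a line bundle on $C_j$ so that $V_p=w^{n_p}\C[w]$. Then $M=M_j-dn=a(V)$. Since $M\ge0$, the vector $h(V)$ does not decrease along arrows outside $M_j$. So its superlevel sets span submodules of the module at a general point of $D_j$. Summing $\theta$ over them gives the last claim.

(2) Give each arrow a positive degree using the sum of all perfect matchings. Scaling degenerates $G$ to an iterated extension of the $S_p$, so we may take $G=S_p$. For $G'\in\cB_0$, Theorem \ref{thm:dimer}(3) gives $\chi(S_p,G')=-\sum_{e\in\partial p}(dh(G'))_e$. For a flat $V$ with matching $M$, the same complex is a graded complex of free $\C[w]$-modules, with Euler characteristic
$$\lim_{\tau\to1}\frac{1-\sum_e\tau^{-M_e}+\sum_{e'}\tau^{M_{e'}-1}-\tau^{-1}}{1-\tau}=k_p-1-\sum_{e\in\partial p}M_e .$$
Add the contributions of $F_\tors$ and $F/F_\tors$.
\end{proof}

For $r>0$ put $\zeta_r(\gamma)=|Q_0|^{-1}\sum_p\gamma_p-r\theta(\gamma)$. Let $\cF_r\subset\cB_0$ consist of the modules with $\zeta_r\le0$ on all submodules, and $\cT_r$ of those with $\zeta_r>0$ on all nonzero quotients. They form a torsion pair. Modules in $\cF_r$ with bounded $\theta$ have bounded dimension. Call $F\in\cB_1$ \emph{$r$-stable} if $F_\tors\in\cF_r$ and $\Hom(F,\cF_r)=0$.

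For a constructible set $\cS$ of finite type in the moduli stack of $\cB_0$ or $\cB_1$, put
$$I(\cS)=\sum_{k,l}(-1)^k\dim\mathrm{Gr}^W_lH^k_c(\cS,\varphi)\,s^l\ \in\ \Bbbk:=\Q((s^{-1})).$$
The half Tate object has weight polynomial $t:=-s$. Let $A_\gamma$ be the value of $I$ on the objects of $\cF_r$ of dimension $\gamma$. It does not depend on $j$. For $a=M_j+dh$, let $Z_a$ be the value of $I$ on the $r$-stable objects with $h(F)=h$, divided by the value $I(B\C^\times)$ of a rigid simple object. Tensoring with $w^*\cO(1)$ shows that $Z_a$ is unchanged by $h\mapsto h+\delta$. The next identity is an instance of framed wall-crossing \cite{KS,GMN}.

\begin{prop}\label{prop:wc}
For every $b\in\Lambda$ of class $v_j$,
$$\sum_{M+d\gamma=b}t^{\chi(\gamma,M)}A_\gamma=\sum_{a+d\gamma=b}t^{-\chi(\gamma,a)}Z_aA_\gamma ,$$
where $M$ runs over perfect matchings. Both sums are finite.
\end{prop}

\begin{proof}
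We use the integral identity \cite[Theorem 1.2]{De}; see also \cite{KPS}. It says the following, for orientations compatible with direct sums. Pull $\varphi$ back to the stack of exact sequences $0\to F'\to F\to F''\to0$ and push it forward with compact supports to the stack of pairs $(F',F'')$. The result is $\varphi\boxtimes\varphi$, twisted by the power $-\chi(F'',F')$ of the half Tate object. Hence, if each object of $\cS$ is in a unique way an extension of an object of $\cS''$ by one of $\cS'$, and all such extensions lie in $\cS$, then $I(\cS)=t^{-\chi(F'',F')}I(\cS')I(\cS'')$.

Our orientations are compatible with direct sums. For the underlying line bundles this is Lemma \ref{lem:det}. The remaining ambiguity is an invertible function on the reduced stack. Every object is joined by a chain of affine lines to one of the countably many direct sums of modules $S_p$ and at most one flat object. So such a function takes countably many values. It is therefore locally constant and has a square root.

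Fix $h$ with $M_j+dh=b$, and consider the $F\in\cB_1$ with $h(F)=h$ and $F_\tors\in\cF_r$. The sequence $F_\tors\to F\to F/F_\tors$ and Lemma \ref{lem:flat} show that they form a bounded family, whose count is the left side.

The dimension vectors of finite-dimensional quotients of a given $F$ lie within bounded distance of $\Z_{\ge0}\delta$, by Lemma \ref{lem:flat}(1). Since $\zeta_r(\delta)>0$, the quotients in $\cF_r$ have bounded dimension. As $\cF_r$ is closed under submodules and extensions, there is a largest such quotient, and it is the only one with $r$-stable kernel. Conversely, an extension of an object of $\cF_r$ by an $r$-stable object has torsion in $\cF_r$. This gives the right side. The sums are finite because $\theta(\gamma)\le\theta(h)$ in every term.
\end{proof}

\section{From modules to sheaves}

We now identify the $r$-stable objects for large $r$. The comparison is similar in spirit to \cite{AK}, but some stable objects here are not sheaves. Call $F\in\cB_0\cup\cB_1$ \emph{positive} if $\theta>0$ on all nonzero submodules of $F_\tors$. Then $\theta(F)\ge0$. Subobjects of positive objects are positive, and so are objects with torsion in $\cF_r$. Positive modules of bounded dimension lie in $\cF_r$ for $r\gg0$.

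\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item If $F$ is positive, then $\Hom(\cO_x,F)=0$ for all $x$, $\cH^k(F)=0$ for $k\ne-1,0$, and $\cH^{-1}(F)$ has no nonzero subsheaf of dimension $\le1$.
\item Let $0\to F'\to F\to F''\to0$ be exact in $\cB$. If $F$ is a sheaf, $F'$ and $F''$ are positive, and $\dim\cH^0(F')\le1$, then it is an exact sequence of sheaves.
\item If a sheaf $T$ has proper support in $X$ and no zero-dimensional subsheaves, then $H^0_\cB(T)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x\in X$ every quotient module of $\cO_x$ has $\theta\le0$, and $F$ has no torsion over $\infty$. So $\Hom(\cO_x,F)=0$. By Serre duality $\Ext^k(F,\cO_x)=0$ for $k\notin[0,2]$, so $F$ is locally a complex of bundles $E^{-2}\to E^{-1}\to E^0$. It is generically exact, so the first map is injective. Its cokernel has projective dimension $\le1$ and contains $\cH^{-1}(F)$.

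(2) $\cH^{-1}(F'')$ embeds in $\cH^0(F')$, so it vanishes by (1). Also $\cH^{-1}(F')=\cH^{-2}(F'')=0$.

(3) By Krull's theorem $H^0_\cB(T)$ embeds in the module of a zero-dimensional quotient of $T$. This module is $\theta$-semistable, with stable factors $\cO_x$. So submodules have $\theta\ge0$. A nonzero one with $\theta=0$ would contain some $\cO_x$, giving a nonzero map $\cO_x\to T$.
\end{proof}

\begin{lemma}\label{lem:dim}
Fix $E>0$. For $r\gg0$, every positive $F$ with $\theta(F)\le E$ and $\Hom(F,\cF_r)=0$ has $\dim\cH^0(F)\le1$.
\end{lemma}

\begin{proof}
Let $T$ be the quotient of $\cH^0(F)$ by its largest subsheaf of dimension $\le1$, and suppose $T\ne0$. It is supported on the union $S$ of the compact toric divisors.

We first show that $T\in\cB_0$ and $\theta(T)\le E$. Let $K$ be the fiber of $F\to T$. Since $\dim\cH^{-1}(K)\le2$ and $\dim\cH^0(K)\le1$, we have $H^k_\cB(K)=0$ for $k>1$. So $T\in\cB_0$, and there is an exact sequence
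$$0\to H^0_\cB(K)\to F\to T\to H^1_\cB(K)\to0 .$$
The first term has $\theta\ge0$. For a positive module $G$, Lemma \ref{lem:pos}(1) gives
$$\Hom(H^1_\cB(K),G)=\Hom(K[1],G)=\Hom(\cH^0(K),\cH^{-1}(G))=0 .$$
A module with $\theta>0$ has a nonzero positive quotient, obtained by dividing by a maximal submodule with $\theta\le0$. Hence $\theta(H^1_\cB(K))\le0$, and $\theta(T)\le E$.

Write $\theta$ once and for all as a positive combination of finitely many integral parameters in its cone. For one of them, say $\theta'$, the number $\theta'(T)$ is bounded above in terms of $E$. Let $H$ be the ample line bundle $L_{\theta'}$. By Riemann-Roch,
$$\theta'(T)=H\cdot\ch_2(T)+\tfrac12\sum_p\theta'_pL_p^2\cdot\ch_1(T).$$
As $\ch_1(T)$ is a nonzero effective divisor supported on $S$, we get $H\cdot\ch_2(T)\le c\,H^2\cdot\ch_1(T)$, with $c>0$ independent of $F$ and $r$. Fix $n>2c$. Then
$$\chi(T\otimes H^{-n})=\chi(T)-nH\cdot\ch_2(T)+\tfrac{n^2}2H^2\cdot\ch_1(T)>\chi(T).$$
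Also $\chi(T)=h^0(T)\ge h^0(T\otimes H^{-n})$, since $T\in\cB_0$ and $H$ is globally generated. So $H^2(T\otimes H^{-n})\ne0$, that is, $\Ext^1(T,H^n)\ne0$. For $k\gg0$ this group maps to zero in $\Ext^1(T,H^n(kS))$. Hence there is a nonzero map $T\to H^n(kS)|_{kS}$, and so a nonzero map
$$F\to G:=H^0_\cB\big(H^n(kS)|_{kS}\big).$$
The module $G$ is positive by Lemma \ref{lem:pos}(3). By duality on $kS$, the space $G_p^*$ is a quotient of $H^2(X,L_p^{-1}\otimes H^{-n})$. The latter is finite-dimensional, as at most one fiber of $X\to X_{\rm aff}$ has dimension two. So $\dim G$ is bounded independently of $k$, $F$ and $r$. For $r\gg0$ we get $G\in\cF_r$, a contradiction.
\end{proof}

Fix an ample bundle $H_0$ on $X$. For $G\in\cB_0$ the number $H_0^2\cdot\ch_1(G)$ is a linear function of $h(G)$, because the $L_p$ generate $K(X)$. It vanishes on points and curves. So it defines a linear function $\mult:\Lambda\to\Z$ which vanishes on $\Z^m$. For $F\in\cB_1$ we have $\mult a(F)=H_0^2\cdot\ch_1(F)$, since $F$ differs from a line bundle on $C_j$ by objects of $\cB_0$.

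\begin{prop}\label{prop:limit}
For every $E>0$ there is $r$ with the following property, for all $j$. Let $a\in\Lambda$ have class $v_j$, with $\theta(a-M_j)\le E$ and $\mult a\ge0$. Then $Z_a=P_a(s)$ if $a\in\Z^m$, and $Z_a=0$ otherwise.
\end{prop}

\begin{proof}
Call a sheaf $G$ \emph{vertical} if it has dimension $\le1$, proper support in $X$ and $\theta(G)\le E$. Then
$$\zeta_r(G)=\chi(G)-\Big(rL_\theta-|Q_0|^{-1}\sum_pc_1(L_p)\Big)\cdot[G].$$
Since $\theta$ is injective on $H_2(X)$, Kronecker's theorem gives arbitrarily large $r$ for which the class in brackets is an integral class $H$ plus an arbitrarily small ample class. For such $r$, a vertical sheaf has $\zeta_r(G)>0$ if and only if $\chi(G\otimes H^{-1})>0$. We take $r$ so large that Lemma \ref{lem:dim} applies and that the following holds.
\begin{enumerate}
\item[(R)] A vertical sheaf with $\zeta_r>0$ on all nonzero quotient sheaves lies in $\cB_0$.
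\end{enumerate}
This is possible because the Harder-Narasimhan factors of such a sheaf have bounded degree and large slope. By boundedness of semistable sheaves and Serre vanishing, they have $H^1(L_p\otimes-)=0$.

By Lemmas \ref{lem:pos} and \ref{lem:dim}, an $r$-stable $F$ with $\theta(F)\le E$ is either a one-dimensional sheaf or has $\mult a(F)<0$. This settles the case $a\notin\Z^m$. Let $a=\beta_j+\alpha$. Extend $H$ to $X_j$, and choose $h$ in its coset modulo $\delta$ so that the corresponding sheaves $F$ have $\chi(F\otimes H^{-1})=1$. Then $F\otimes H^{-1}$ is stable exactly when
\begin{enumerate}
\item[($*$)] $F$ is pure, $\zeta_r\le0$ on its vertical subsheaves, and $\zeta_r>0$ on its nonzero vertical quotients.
\end{enumerate}
The condition on quotients alone implies $F\in\cB$: apply (R) to the restrictions of $F$ to the fibers of $w$, and use that $R^1w_*$ is right exact. We show that ($*$) is equivalent to $r$-stability.

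Assume ($*$). Then $F\in\cB_1$, and $F$ is positive by Lemma \ref{lem:pos}(3). Let $G'$ be its largest subobject in $\cT_r$. Then $F/G'$ has torsion in $\cF_r$, so $\theta(G')\le E$. By Lemmas \ref{lem:dim} and \ref{lem:pos}(2), $G'$ is a vertical subsheaf, so $G'=0$. Next let $G$ be the largest quotient of $F$ in $\cF_r$. The same two lemmas, applied to its $r$-stable kernel, show that $G$ is a vertical quotient sheaf. So $G=0$, and $F$ is $r$-stable.

Conversely let the sheaf $F$ be $r$-stable. It is pure by Lemma \ref{lem:pos}(1). If it has vertical subsheaves with $\zeta_r>0$, take one with least $\theta$. It satisfies the hypothesis of (R), so it is a submodule of $F_\tors$, which is impossible. If $F$ has nonzero vertical quotients with $\zeta_r\le0$, take one, $G$, with greatest $\theta$. Its kernel satisfies the quotient condition of ($*$), so the kernel lies in $\cB$. Then $G$ is a quotient of $F$ in $\cB$ and $G\notin\cT_r$, which is again impossible.

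Thus the $r$-stable objects form an open substack isomorphic to $\cM(a)\times B\C^\times$, compatibly with orientations. Proposition \ref{prop:pure} gives $Z_a=P_a(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $U_k=\sum_\alpha q^\alpha P_{\beta_k+\alpha}(s)$ and $f_i=\sum_kU_kz^{\beta_k-\beta_i}$. We must prove $\tr\log f_i=0$. The last two sections relate $f_i$ to a sum over perfect matchings. We will write this sum as a determinant and find a vector which it kills. The existence of this vector forces $\tr\log f_i=\tr\log f_j$ for each edge $[v_i,v_j]$ of $\cP$.

Replace each white node of valence greater than three by a tree of trivalent white nodes joined through bivalent black nodes. This does not change $\Lambda$, $d$, the perfect matchings, or the sums $\sum_{e\in\partial p}a_e$ for $a\in\Lambda_0$. For a white node $\mu$ let $\Lambda_\mu$ be the group of integer functions with sum zero on the edges at $\mu$. If the arrows run around $\mu$ in the order $e_1,e_2,e_3$, define a skew form on $\Lambda_\mu$ by $\omega_\mu(e_1-e_2,a)=a_{e_3}$ and its cyclic permutations. At a bivalent node put $\omega_\mu=0$. These are the local pairings of Goncharov-Kenyon \cite{GK}, but we sum them over the white nodes only. This gives a form $\omega$ on $\bigoplus_\mu\Lambda_\mu\supset\Lambda_0$.

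\begin{lemma}\label{lem:form}
We have $\omega(d\gamma,a)=\chi(\gamma,a)$ for $a\in\Lambda_0$. On $\Lambda_X$ we have $\omega(a,b)=\pm\det(\partial a,\partial b)$, with a fixed sign.
\end{lemma}

\begin{proof}
Take for $\gamma$ the basis vector of a face $p$. A white corner of $p$ with edges $e_1,e_2$ contributes $-a_{e_1}-a_{e_2}$ to $\omega(d\gamma,a)$. This proves the first claim. Compact toric curves are disjoint from every $C_k$, so $\chi(\gamma,M_k)=0$ when $d\gamma\in H_2(X)$. Hence $\omega$ is a multiple of $\det$ on $\Lambda_X$.

Take a triangle of $\cP$ with vertices $v_i,v_j,v_k$. By (C) and Lemma \ref{lem:flat}(1), $\theta$ extends to a linear function on $\Lambda$ which vanishes on $M_i,M_j,M_k$ and is positive on all other perfect matchings. Let $\Gamma'$ be the union of these three. For a small real cycle $c$ in $\Gamma'$, both of $\frac13(M_i+M_j+M_k)\pm c$ are convex combinations of perfect matchings, by Birkhoff's theorem. So they are combinations of these three. Hence $b_1(\Gamma')=2$, and $\Gamma'$ has no other perfect matching.

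A component of $\Gamma'$ which is not a single edge has valences $2$ or $3$, and equally many nodes of each color. So its first Betti number is one more than its number of trivalent white nodes. Two disjoint circles would give four matchings. Therefore $\Gamma'$ has exactly one trivalent white node. Only this node contributes to $\omega(M_j-M_i,M_k-M_i)$, and it contributes $\pm1$.
\end{proof}

By Proposition \ref{prop:formula} the slab functions do not change if $\det$ is replaced by $-\det$. So we may assume that the sign is $+$.

Fix an edge $[v_i,v_j]$ of $\cP$. By (C) we can extend $\theta$ to $\val:\Lambda\to\R$, vanishing on $M_i$ and $M_j$ and positive on all other perfect matchings. There is an interval of such extensions. We take a general one, so that the kernel of $\val$ on $\Lambda_0$ is $\Z(M_j-M_i)$. Let $\mathbb T$ be the ring of series over $\Bbbk$ in symbols $Y^a$, $a\in\Lambda_0$, having finitely many terms below each valuation, with product $Y^aY^b=t^{\omega(a,b)}Y^{a+b}$. By \eqref{eq:sigma} and Lemma \ref{lem:form}, setting $z^a=\sigma(\partial a)Y^a$ for $a\in\Lambda_X$ identifies $\star$ with this product. Put $y=z^{\beta_j-\beta_i}$ and
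$$\mathsf D=\sum_M\sigma([M]-v_i)\,Y^{M-M_i}=1+y+(\val>0).$$

\begin{lemma}\label{lem:kernel}
There is a complete valued $\mathbb T$-module with a topological basis in which $y$ is diagonal, and in which $Y^a$ takes each basis vector to a nonzero multiple of a basis vector, raising its valuation by $\val(a)$. It contains a vector $\Phi=\Phi_0+(\val>0)$ with $\mathsf D\Phi=0$, where $\Phi_0$ is a basis vector of valuation zero and $y\Phi_0=-\Phi_0$.
\end{lemma}

\begin{proof}
Represent $\val$ by real weights $\rho(e)$ on the edges. Let $e_\mu$ be the edge of $M_i$ at the white node $\mu$, and let $\nu(e)$ be the black end of an edge $e$. For each edge $e\ne e_\mu$ at $\mu$, draw an arrow $\nu(e_\mu)\to\nu(e)$ of length $\rho(e)-\rho(e_\mu)$. Simple directed cycles have the form $M-M_i$, so their lengths are nonnegative. The difference $M_j-M_i$ is a single cycle of length zero, as only two matchings have valuation zero. The directed graph is strongly connected, since $\Gamma$ is connected and every edge lies in a perfect matching.

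Add to $\rho(e)$ the directed distance from $\nu(e)$ to a fixed node of the zero cycle. This does not change $\val$ on $\Lambda_0$. Now all arrows have nonnegative length, and each $\mu$ has an edge $e'_\mu\ne e_\mu$ with $\rho(e'_\mu)=\rho(e_\mu)$. On the zero cycle we take $e'_\mu\in M_j$. If $\mu$ has a third edge $e''_\mu$, then $\rho(e_\mu'')>\rho(e_\mu)$. Otherwise the edges of minimal weight at their white ends would outnumber the nodes of $\Gamma$, giving two independent cycles of valuation zero.

Extend $\mathbb T$ to the lattice $\bigoplus\Lambda_\mu$, using $\omega$ and $\rho$. By Kasteleyn's theorem on the torus \cite[\S3]{KOS} there are signs $\kappa_e$, equal to $1$ on $M_i$, with the following property: for each $M$, the product $\prod_{e\in M}\kappa_e$ times the sign of the permutation comparing $M$ with $M_i$ equals $\sigma([M]-v_i)$. Define a matrix by
$$\mathsf K_{\mu\nu}=\sum_{e\text{ joining }\mu,\nu}\kappa_eY^{e-e_\mu}.$$
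Entries in different rows commute. As in \cite{CF}, the determinant is then well defined, and it is additive and alternating in the columns. We have $\det\mathsf K=\mathsf D$. Adding all other columns to the first one and expanding shows that $\mathsf D$ lies in the left ideal generated by the row sums
$$1+\eta_\mu+\xi_\mu,\qquad\eta_\mu=\kappa_{e'_\mu}Y^{e'_\mu-e_\mu},\quad\xi_\mu=\kappa_{e''_\mu}Y^{e''_\mu-e_\mu}.$$
Here $\eta_\mu\xi_\mu=t^{\pm2}\xi_\mu\eta_\mu$, and $\xi_\mu$ is absent at bivalent nodes.

Take the module with basis $\prod\xi_\mu^{n_\mu}$, $n_\mu\in\Z$. Let $\xi_\mu$ act by multiplication and $\eta_\mu$ by the scalar $-t^{\pm2n_\mu}$, which is $-1$ at bivalent nodes. Up to sign $y$ is a product of some $\eta_\mu$, so it is diagonal. The vector
$$\Phi=\prod_\mu\ \sum_{n\ge0}\frac{(-\xi_\mu)^n}{(1-t^{\pm2})(1-t^{\pm4})\cdots(1-t^{\pm2n})}$$
converges because $\val\xi_\mu>0$, and all row sums kill it. Take $\Phi_0=1$. The lowest term of $\mathsf D\Phi=0$ is $(1+y)\Phi_0=0$.
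\end{proof}

\begin{prop}\label{prop:key}
$\tr\log f_i=\tr\log f_j$.
\end{prop}

\begin{proof}
Fix $E>0$ and take $r$ as in Proposition \ref{prop:limit}. Put
$$\mathsf A_\pm=\sum_\gamma t^{\pm\chi(\gamma,M_i)}A_\gamma Y^{d\gamma},\qquad\mathsf Z=\sum_{k=1}^m\ \sum_{[a]=v_k}\sigma(v_k-v_i)\,Z_aY^{a-M_i}.$$
These lie in $\mathbb T$, and $\mathsf A_\pm=1+(\val>0)$. By Lemma \ref{lem:form}, Proposition \ref{prop:wc} for all the $X_k$ says that $\mathsf A_+\mathsf D=\mathsf Z\mathsf A_-$. So $\mathsf Z$ kills $\mathsf A_-\Phi$. By Proposition \ref{prop:limit},
$$\mathsf Z=f_i+f'+(\val>E),$$
where every term of $f'$ has $\mult<0$. These terms have $\val>0$, because an $r$-stable object on $X_k$ with $\theta=0$ is flat with matching $M_k$.

\emph{Step 1: a normal form.} Let $\mathbb S\subset\mathbb T$ be the closed subring spanned by the $Y^a$ with $\val a\ge0$ and either $a\in\Lambda_X$ or $\mult a<0$. Let $\mathbb S_+$ be its part of positive valuation. We claim that there are $B,B'\in1+\mathbb S_+$ with
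\begin{equation}\label{eq:normal}
B(f_i+f')B'=1+y+c,
\end{equation}
where the terms of $c\in\mathbb S_+$ commute with $y$ and have distinct valuations. Indeed, $f_i+f'\in1+y+\mathbb S_+$. If $yY^a=t^{2n}Y^ay$ with $n\ne0$, then
$$(1-t^{2n})Y^a=(1+y)Y^a-t^{2n}Y^a(1+y).$$
So multiplying on both sides by elements of $1+\mathbb S_+$ removes the term $Y^a$, at the cost of terms of higher valuation. Terms of equal valuation differ by powers of $y$. Since $Y^ay=-Y^a+Y^a(1+y)$, they can be merged in the same way. All valuations which occur lie in a discrete monoid, so the process converges.

\emph{Step 2: $\val c>E$.} The vector $\Psi=B'^{-1}\mathsf A_-\Phi$ equals $\Phi_0+(\val>0)$, and $(1+y+c)\Psi$ has valuation $>E$. Let $\Psi_0$ be the component of $\Psi$ on which $y=-1$. As $c$ commutes with $y$, the vector $c\Psi_0$ has valuation $>E$. But $\Psi_0=\Phi_0+(\val>0)$, and $c$, if nonzero, has a single lowest term. So $\val c=\val(c\Psi_0)>E$.

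\emph{Step 3: taking traces.} Deleting the terms with $\mult<0$ is a ring homomorphism on $\mathbb S$. It turns \eqref{eq:normal} into an identity
$$B_0f_iB_0'=1+y+c_0,\qquad\val c_0>E,$$
among series in the $z^a$, $a\in\Lambda_X$. Refine $\val$ to a total order on $\Lambda_X$ by declaring $\beta_j-\beta_i$ either positive or negative, and work with series of well-ordered support. On series of the form $1+(\text{positive terms})$ the function $\tr\log$ is additive. This follows from $\xi(\tr\log F)=\tr(F^{-1}\xi F)$, valid for the derivation $z^a\mapsto\xi(a)z^a$ of any linear function $\xi$. The logarithms of $B_0$ and $B_0'$ are the same for both orders. Let $b$ be the sum of their traces.

In the first order,
$$b+\tr\log f_i=\tr\log(1+y+c_0).$$
In the second order we multiply the identity by $y^{-1}$ on the left and get
$$b+\tr\log(y^{-1}\star f_i)=\tr\log(1+y^{-1}+y^{-1}c_0).$$
Both right sides have valuation $>E$, because $\tr\log(1+y^{\pm1})=0$. Also $y^{-1}\star f_i$ is the image of $f_j$ under the automorphism $z^a\mapsto s^{-\det(v_j-v_i,\partial a)}z^a$, which preserves $\tr$. So $\tr\log f_i-\tr\log f_j$ has valuation $>E$, and $E$ was arbitrary.
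\end{proof}

The edge graph of $\cP$ is connected, so $\tr\log f_j$ does not depend on $j$. If $v_j$ is a corner of $\Delta$, there are no closed walks with steps $v_k-v_j$. Then $\tr\log f_j=\log U_j$, which is zero by \eqref{eq:corner}. Hence the $f_j$ are normalized, and Proposition \ref{prop:formula} gives both equalities of Theorem \ref{thm:main}. Purity is Proposition \ref{prop:pure}. The open mirror theorem \cite{CCLT} states that $\sum_\alpha q^\alpha n_{\beta_j+\alpha}=\exp g_j(\check q(q;1);1)$, so $P_\beta(1)=n_\beta$. This proves Theorem \ref{thm:main}. Corollary \ref{cor:sign} follows from the parity statement of Proposition \ref{prop:formula}. \qed

\section{Examples}

Write $[n]=(s^n-s^{-n})/(s-s^{-1})$.

\begin{example}
Let $X=K_S$ for a toric del Pezzo surface $S$, and let $D_1=S$. For $S=\bP^2$,
\begin{align*}
g_1&=-[2]\,\check q+\big(s^4+\tfrac72s^2+6+\tfrac72s^{-2}+s^{-4}\big)\check q^2-\cdots,\\
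u_1&=1-[2]\,q+[5]\,q^2-[2]^2[8]\,q^3+\cdots .
\end{align*}
This refines $1-2q+5q^2-32q^3+\cdots$. The polynomials $[2]$ and $[5]$ are those of $\bP^1$ and $\bP^4$, the spaces of lines and of conics through the center of the disc.

For every $S$, the series $u_1$ is the refined open mirror map of \cite{GRZZ}. It is expressed there by the genus $g$ two-point logarithmic invariants $R_g(\alpha)$ of $S$ relative to a smooth anticanonical curve, with contact orders $1$ and $e-1$, where $e=-K_S\cdot\alpha$. Combining that result with Theorem \ref{thm:main} gives, for $e\ge2$,
$$P_{\beta_1+\alpha}\big(\exp(\sqrt{-1}\,\hbar/2)\big)=\frac{(-1)^e}{e-1}\sum_{g\ge0}R_g(\alpha)\,\hbar^{2g}.$$
So these logarithmic invariants are determined in all genera by Betti numbers.
\end{example}

\begin{example}
Let $\Delta$ have corners $(1,0)$, $(-1,1)$, $(0,-2)$. Its interior points $v_1=(0,0)$ and $v_2=(0,-1)$ give two compact divisors, $D_1=\bP^2$ and the non-Fano surface $D_2=\mathbb F_3$. Let $q_1$ and $q_2$ be the parameters of a line in $D_1$ and of a fiber of $D_2$. Modulo $\check q_1^3$ and $\check q_2^2$ we have $g_2=\check q_2$, and $g_1$ is the series for $\bP^2$ in $\check q_1$ plus the term $-(s^4+s^2+2+s^{-2}+s^{-4})\check q_1^2\check q_2$. Solving the normalization condition to this order gives
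$$u_1=1-[2]\,q_1-[2]\,q_1q_2+[5]\,q_1^2+[2][4]\,q_1^2q_2+\cdots .$$
The last coefficient matches the family of conics through the center of the disc with a fiber attached, which is a $\bP^3$-bundle over $D_1\cap D_2=\bP^1$. By Corollary \ref{cor:sign}, every nonzero open Gromov-Witten invariant of $X$ in degree $q_1^{d_1}q_2^{d_2}$ has sign $(-1)^{d_1}$.
\end{example}

\end{document}
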